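\documentclass[11pt, a4paper]{article}

\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{On the sign theorem of Arias-de-Reyna, Inam and Wiese}
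\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $\sum a(n)q^n$ be a Hecke eigenform of half-integral weight.
We give short proofs of two results of Arias-de-Reyna, Inam and Wiese.
(1) Their main theorem, on the density and regularity of the sets of primes on which $a(tp^2)$ has a given sign, is proved in full without effective forms of the theorems of Chebotarev and Hecke. An elementary bound for the derivative of a Dirichlet series, inside its half-plane of absolute convergence, is used instead.
(2) Their corollaries on the signs of $a(tn^2)$ are deduced, in terms of natural density, without the theorems of Wiener-Ikehara, Delange or Hal\'asz.
\end{abstract}

\section{Introduction}

The Sato-Tate theorem~\cite{BLGHT} gives the limiting distribution of the normalised Hecke eigenvalues of a cuspidal eigenform of integral weight without complex multiplication (CM). Its counterpart for CM forms goes back to Hecke~\cite{Hecke}. Both distributions are symmetric, so the two signs are equally frequent among the eigenvalues.

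For a form $f=\sum a(n)q^n$ of half-integral weight, Bruinier and Kohnen~\cite{BK} predicted a similar balance of signs. The Shimura lift gives access to the coefficients $a(tn^2)$ with $t$ squarefree and fixed, and Inam and Wiese~\cite{IW1} treated these when the lift has no CM. The main theorem of Arias-de-Reyna, Inam and Wiese (\cite{AIW}, Theorem~4.1.1) covers all lifts. It determines the natural densities of
$$\{p : a(tp^2)>0\},\quad \{p : a(tp^2)<0\}\quad\textnormal{and}\quad\{p : a(tp^2)=0\}.$$
It also shows that these sets are \emph{weakly regular} in the CM case, and weakly regular or \emph{regular} whenever the equidistribution has a suitable error term. We restate it as Theorem~\ref{thm:prime}.

The proof in~\cite{AIW} first establishes the CM Sato-Tate law with an error term, from Rajan's effective version~\cite{Rajan} of Hecke's theorem and the effective Chebotarev theorem. A general theorem on perturbed sequences then carries the error term over to $a(tp^2)$. The natural density statement for $a(tn^2)$ needs, in addition, the Wiener-Ikehara theorem and a theorem of Delange~\cite{Delange}. Following a suggestion of Matom\"aki, Inam and Wiese~\cite{IW2} later shortened this last step by means of Hal\'asz' theorem, and they made it unconditional using a theorem of Serre~\cite{Serre}. For the densities on the primes and for weak regularity in the CM case they rely on \cite{IW1} and~\cite{AIW}. Amri~\cite{Amri} extended the density statements to other nebentypus characters. We know of no other proof of the whole theorem.

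Our proof writes the indicator function of each of the first two sets above as $v+w$. The function $v$ is a combination of at most three Dirichlet characters, and all the densities can be read off from it. The remainder $w$ is controlled by a single pair of implications. The main saving occurs in the CM case. Weak regularity asks only that $\sum_p w(p)p^{-z}$ be continuous up to the line $\Real(z)=1$, and this holds as soon as its derivative is $O((\Real(z)-1)^{-7/8})$ locally. We obtain that bound from a lattice point count and the inequality $3+4\cos\theta+\cos2\theta\ge0$, without leaving the half-plane $\Real(z)>1$. Thus no error term for the number of primes in a sector has to be proved or quoted. The passage from primes to integers then takes half a page.

Apart from the standard descriptions of the Shimura lift and of CM forms, we quote only qualitative theorems: those of Sato-Tate and Hecke, and the prime number theorem in progressions together with the non-vanishing of Dirichlet $L$-functions on $\Real(z)=1$. The proof in~\cite{AIW} uses each of these in the same or a stronger form. The error term of \cite{AIW}, Theorem~3.1.1, is of independent interest; we bypass it and do not reprove it.

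The individual tools are not new. The implications~\eqref{eq:sandwich} and their use for counting come from \cite{IW1}, Section~4, and the separate treatment of the inert primes comes from~\cite{AIW}. Smooth majorants and minorants are a standard device in equidistribution. The other classical arguments are credited where they occur. What we add is the route to weak regularity through the derivative, and the resulting arrangement of the proof.
\medskip

Section~\ref{sec:density} contains the general facts on densities, and Section~\ref{sec:ST} the estimate for Hecke characters. The theorem and its corollary are stated and proved in Section~\ref{sec:BK}.

\section{Densities and regularity}\label{sec:density}

We write $\PP$ for the set of primes, $\pi(x)$ for its counting function, and $z=\sigma+i\tau$. For $T\ge1$ let
$$\Omega_T:=\{z\in\CC : 1<\sigma\le2,\ |\tau|\le T\}.$$
Implied constants may depend on $T$ and on the modular form under consideration.

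\subsection{Regular and weakly regular functions on the primes}

\begin{defi}
Let $w:\PP\to\RR$ be bounded and put $P_w(z):=\sum_p w(p)p^{-z}$ for $\sigma>1$. We say that $w$ has \emph{mean}~$c$ if $\sum_{p\le x}w(p)=(c+o(1))\pi(x)$. We call $w$ \emph{weakly regular with constant~$c$} if
$$P_w(z)-c\log\frac1{z-1}$$
extends continuously to $\{\sigma\ge1\}$, and \emph{regular with constant~$c$} if it extends holomorphically to a neighbourhood of that set.
\end{defi}

For the indicator function $\one_S$ of a set $S\subseteq\PP$, the mean is the natural density of~$S$, and (weak) regularity is that of $S$ in the sense of \cite{AIW}, Definition~2.2.1. All three properties are linear in the pair $(w,c)$ and are unaffected by changing finitely many values of~$w$.

For a Dirichlet character $\lambda$ put $[\lambda]:=1$ if $\lambda$ is principal and $[\lambda]:=0$ otherwise.

\begin{thm}[Dirichlet, Hadamard, de la Vall\'ee Poussin]\label{thm:dirichlet}
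A real Dirichlet character $\lambda$ has mean $[\lambda]$ and is regular with constant~$[\lambda]$.
\end{thm}

The first assertion is the prime number theorem in progressions. The second restates the classical fact that $(z-1)^{[\lambda]}L(z,\lambda)$ is holomorphic and nonzero on $\{\sigma\ge1\}$, since $\log L(z,\lambda)-P_\lambda(z)$ is holomorphic for $\sigma>1/2$. See \cite{Lang}, Chapter~XV.

\begin{lem}\label{lem:criteria}
Let $w:\PP\to\RR$ be bounded, $W(x):=\sum_{p\le x}w(p)$ and $0<\alpha\le1$.
\begin{enumerate}[(a)]
\itemsep=0cm
\item If $W(x)\ll x/(\log x)^{1+\alpha}$, then $w$ is weakly regular with constant~$0$.
\item If $W(x)\ll x^{1-\alpha}$, then $w$ is regular with constant~$0$.
\item If $P_w'(z)\ll(\sigma-1)^{\alpha-1}$ on each $\Omega_T$, then $w$ is weakly regular with constant~$0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $P_w(z)=z\int_2^\infty W(x)x^{-z-1}\dif x$. The integral converges uniformly for $\sigma\ge1$ in case~(a), and for $\sigma\ge1-\alpha/2$ in case~(b). In case~(c) write, for $1<\sigma\le3/2$,
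$$P_w(z)=P_w(z+\tfrac12)-\int_0^{1/2}P_w'(z+h)\dif h.$$
The integrand is $O(h^{\alpha-1})$ uniformly for $1\le\sigma\le3/2$ and $|\tau|\le T$. By dominated convergence, the right hand side is continuous on this closed rectangle.
\end{proof}

\subsection{From primes to natural numbers}

The following is a special case of known mean value theorems, but it has a very short direct proof. The first half uses Chebyshev's identity $\log n=\sum_{p^j\mid n}\log p$ in the manner of Delange~\cite{Delange} and Wirsing~\cite{Wirsing}. The second half is Wintner's argument~\cite{Wintner}.

\begin{prop}\label{prop:integers}
Let $g:\NN\to\{-1,0,1\}$ be multiplicative. Suppose that $g|_\PP$ has mean $\kappa$ with $|\kappa|<1$, and that $\sum_{g(p)=0}1/p<\infty$. Then $\{n: g(n)\ne0\}$ has a natural density $d>0$, and each of $\{n:g(n)=1\}$ and $\{n:g(n)=-1\}$ has natural density~$d/2$.
\end{prop}

\begin{proof}
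Put $M(x):=\sum_{n\le x}g(n)$. Since $\sum_{n\le x}\log(x/n)\le x$, Chebyshev's identity gives
$$M(x)\log x=\sum_{n\le x}g(n)\log n+O(x)=\sum_{m\le x}g(m)\sum_{p\le x/m}g(p)\log p+O(x).$$
Here we used that the terms $n=mp^j$ with $j\ge2$ or $p\mid m$ contribute $O(x\sum_p p^{-2}\log p)$. By the prime number theorem and partial summation, $\sum_{p\le y}g(p)\log p=\kappa y+o(y)$. Hence
$$\frac{M(x)}{x}=\frac{\kappa}{\log x}\sum_{m\le x}\frac{g(m)}{m}+o(1)=\frac{\kappa}{\log x}\int_1^x\frac{M(y)}{y}\frac{\dif y}{y}+o(1).$$
So the finite number $\ell:=\limsup|M(x)|/x$ satisfies $\ell\le|\kappa|\ell$, and therefore $M(x)=o(x)$.

Next write $|g(n)|=\sum_{m\mid n}b(m)$, where $b$ is multiplicative and $b(p^j)=|g(p^j)|-|g(p^{j-1})|$. We have $|b(p^j)|\le1$, and $b(p)=0$ unless $g(p)=0$. Thus $\sum|b(m)|/m<\infty$, and
$$\frac1x\sum_{n\le x}|g(n)|=\sum_{m\ge1}\frac{b(m)}{x}\Big\lfloor\frac xm\Big\rfloor\longrightarrow\sum_{m\ge1}\frac{b(m)}m=\prod_p\bigg(\Big(1-\frac1p\Big)\sum_{j\ge0}\frac{|g(p^j)|}{p^j}\bigg)=:d.$$
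The product converges absolutely and its factors are positive, so $d>0$. Finally, the two sets in question have the indicator functions $(|g|\pm g)/2$.
\end{proof}

\section{Sato-Tate equidistribution without error terms}\label{sec:ST}

\subsection{Statements}\label{sec:statements}

Let $k\ge1$, let $F=\sum A(n)q^n\in S_{2k}(\Gamma_0(N))$ be a normalised eigenform, and put
$$B(p):=\frac{A(p)}{2p^{k-1/2}}.$$
By Deligne's bound, $B(p)\in[-1,1]$ for $p\nmid N$. We attach to $F$ a set of primes $G$ and two measures $\rho$ and $\mu$ on $[-1,1]$.

If $F$ has no CM, let $G:=\{p : p\nmid N\}$ and $\mu:=\rho:=\frac2\pi\sqrt{1-y^2}\dif y$.

Suppose that $F$ has CM by the imaginary quadratic field $K\subset\CC$, with quadratic character~$\delta$. Then $F$ comes from a Hecke character (\cite{Ribet}, Theorem~4.5), in the following sense. There are an integral ideal $\fm$ of $K$ and a unitary character $\xi$ of the group of fractional ideals prime to~$\fm$ such that
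\begin{equation}\label{eq:hecke}
\xi((\beta))=(\beta/|\beta|)^u\quad\textnormal{for all nonzero }\beta\in1+\fm,\qquad\textnormal{where }u:=2k-1.
\end{equation}
For $p\nmid N\Norm(\fm)$ we have $B(p)=0$ if $p$ is inert. If $(p)=\fp\overline{\fp}$ is split, then, the nebentypus being trivial, there is an angle $\theta_p$ with
$$\xi(\fp)=e^{i\theta_p},\qquad\xi(\overline{\fp})=e^{-i\theta_p},\qquad B(p)=\cos\theta_p.$$
In this case let $G$ be the set of split primes $p\nmid N\Norm(\fm)$, let $\rho:=\frac1{2\pi}(1-y^2)^{-1/2}\dif y$, and let $\mu$ be $\rho$ plus a point mass $1/2$ at~$0$.

\begin{thm}[Barnet-Lamb, Geraghty, Harris, Taylor; Hecke]\label{thm:ST}
For each interval $I\subseteq[-1,1]$, the set $\{p\in G: B(p)\in I\}$ has natural density $\rho(I)$.
\end{thm}

Without CM this is \cite{BLGHT}, Theorem~B. With CM it is the equidistribution of the $\xi(\fp)$ on the unit circle (\cite{Hecke}; see \cite{Lang}, Chapter~XV), projected to the real axis. As $\rho$ has no atoms, $[-1,1]$ can be cut into finitely many intervals of arbitrarily small measure, so the convergence is uniform in~$I$. In other words, with $I$ ranging over the closed subintervals of $[-1,1]$,
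\begin{equation}\label{eq:Delta}
\Delta(x):=\sup_I\big|\#\{p\in G: p\le x,\ B(p)\in I\}-\rho(I)\pi(x)\big|=o(\pi(x)).
\end{equation}

\begin{rem}\label{rem:nonzero}
In the CM case, $B(p)\ne0$ for all $p\in G$. Indeed, the ray class group is finite, so $\fp^r=(\beta)$ for some $r\ge1$ and $\beta\in1+\fm$. If $B(p)=0$, then $\xi(\fp)^4=1$, and $\beta^{4u}$ is real by~\eqref{eq:hecke}. This forces $\fp=\overline{\fp}$, a contradiction.
\end{rem}

\subsection{An elementary estimate for Hecke characters}

In this subsection $F$ has CM. For a bounded function $w$ on $G$ and $z\in\Omega_T$ put
$$Q_w(z):=\sum_{p\in G}\frac{w(p)\log p}{p^z}.$$
Note that $|Q_1(z)|\le-\zeta'(\sigma)/\zeta(\sigma)\ll1/(\sigma-1)$.

\begin{prop}\label{prop:smooth}
Let $\phi$ be a smooth function on $[-1,1]$ whose derivatives of orders $0,\dots,7$ are bounded by $V$ in absolute value. Put $\langle\phi\rangle:=\frac1\pi\int_0^\pi\phi(\cos\theta)\dif\theta$. Then, on $\Omega_T$,
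$$Q_{\phi\circ B}(z)=\langle\phi\rangle Q_1(z)+O(V).$$
\end{prop}

\begin{proof}
For $m\ge1$ let $L_m(z):=\sum_\fa\xi(\fa)^m\Norm(\fa)^{-z}$, where $\fa$ runs through the integral ideals prime to~$\fm$. All constants below are independent of~$m$.

\emph{Upper bound for $L_m$.} The usual comparison of a lattice sum with an integral gives
\begin{equation}\label{eq:lattice}
\sum_{\Norm(\fa)\le x}\xi(\fa)^m\ll m\sqrt x\qquad(x\ge1).
\end{equation}
To see this, fix one of the finitely many ray classes modulo~$\fm$, and an integral ideal $\fb$ in the inverse class. The integral ideals in the class are the $(\beta)\fb^{-1}$ with $0\ne\beta\in\fb\cap(1+\fm)$, each occurring equally often. The set $\fb\cap(1+\fm)$ is a translate of the lattice $\fb\fm$. By~\eqref{eq:hecke} we must bound the sum of $e(\beta):=(\beta/|\beta|)^{mu}$ over its points with $0<|\beta|\le R:=\sqrt{x\Norm(\fb)}$. Attach to each $\beta$ the translate by $\beta$ of a fixed fundamental parallelogram. For $y\ne0$ in this cell,
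$$|e(y)-e(\beta)|\le2mu\,|y-\beta|/|\beta|\ll m/|\beta|.$$
The union of the cells differs from the disc $|y|\le R$ by a set of area $O(R)$, and $e$ has integral $0$ over the disc. So the sum is $\ll R+m\sum1/|\beta|\ll mR$, which proves~\eqref{eq:lattice}. By partial summation,
\begin{equation}\label{eq:upper}
L_m(z)\ll m\quad\textnormal{and}\quad L_m'(z)\ll m\qquad(1<\sigma\le3,\ |\tau|\le2T).
\end{equation}

\emph{Lower bound for $L_m$.} We argue as in the classical bound for $1/\zeta$ (\cite{Titchmarsh}, Chapter~III). The Euler products and $3+4\cos\theta+\cos2\theta\ge0$ give
$$\zeta_K(\sigma)^3\,|L_m(\sigma+i\tau)|^4\,|L_{2m}(\sigma+2i\tau)|\ge1.$$
Apply this at $z+h$, where $z\in\Omega_T$ and $0<h\le1$, and use $\zeta_K(\sigma+h)\ll1/h$ and~\eqref{eq:upper}. With constants $c_1,c_2>0$ we obtain
$$|L_m(z)|\ge|L_m(z+h)|-c_2mh\ge c_1h^{3/4}m^{-1/4}-c_2mh.$$
Taking $h=c_3m^{-5}$ with $c_3>0$ small enough gives $|L_m(z)|\gg m^{-4}$. Hence $L_m'/L_m\ll m^5$ on~$\Omega_T$.

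\emph{Conclusion.} In the Dirichlet series of $-L_m'/L_m$, the higher powers of prime ideals, the inert primes and the finitely many other primes outside $G$ contribute $O(1)$. Therefore
$$2\sum_{p\in G}\frac{\cos(m\theta_p)\log p}{p^z}=-\frac{L_m'(z)}{L_m(z)}+O(1)\ll m^5.$$
Now $\phi(\cos\theta)=\langle\phi\rangle+\sum_{m\ge1}b_m\cos(m\theta)$, where $b_m\ll Vm^{-7}$ by seven integrations by parts. Multiplying the last estimate by $b_m$ and summing over $m$ proves the proposition.
\end{proof}

\section{Application to the signs of half-integral weight eigenforms}\label{sec:BK}

\subsection{The prime case: statement}

The set-up is that of \cite{AIW}, Section~4.1. Let $k\ge1$ and $4\mid N$, and let $\chi$ be a Dirichlet character modulo $N$ with $\chi^2=1$. Let $f=\sum_{n\ge1}a(n)q^n\in S_{k+1/2}(N,\chi)$ be a Hecke eigenform with real coefficients, orthogonal to the unary theta series if $k=1$. Fix a squarefree $t$ with $a(t)\ne0$, and let $\psi$ be the real Dirichlet character
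$$\psi(d):=\chi_{t,N}(d):=\chi(d)\left(\frac{(-1)^kN^2t}{d}\right).$$
By Shimura~\cite{Shimura} and Niwa~\cite{Niwa}, the lift $F_t=\sum A_t(n)q^n$ is a cuspidal eigenform of weight $2k$ on $\Gamma_0(N/2)$ with $A_t(1)=a(t)$, and
\begin{align}
A_t(p)&=a(tp^2)+\psi(p)p^{k-1}a(t)&&\textnormal{for }p\in\PP,\label{eq:lift}\\
a(tm^2)a(tn^2)&=a(t)a(tm^2n^2)&&\textnormal{for }(m,n)=1.\label{eq:mult}
\end{align}
We use the notation of Section~\ref{sec:ST} for $F:=F_t/a(t)$. We say that $F_t$ \emph{admits the error term} $E(x)$ if
$$\frac{\#\{p\le x: B(p)\in I\}}{\pi(x)}-\mu(I)\ll E(x)$$
uniformly over the closed intervals $I\subseteq[-1,1]$. Two Dirichlet characters are regarded as equal if they agree at all but finitely many primes.

\begin{thm}[\cite{AIW}, Theorem~4.1.1]\label{thm:prime}
Let $\PP_{>0}$, $\PP_{<0}$ and $\PP_{=0}$ be the sets of primes $p$ for which $a(tp^2)$ is positive, negative and zero, respectively.
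\begin{enumerate}[(a)]
\itemsep=0cm
\item If $F_t$ has no CM, the three sets have natural densities $1/2$, $1/2$ and $0$.
\item If $F_t$ has CM, then $\PP_{=0}$ has natural density~$0$. For $a(t)>0$ the natural densities of $\PP_{>0}$ and $\PP_{<0}$ are
\begin{enumerate}[(i)]
\itemsep=0cm
\item $1/4$ and $3/4$ if $\psi=1$,
\item $3/4$ and $1/4$ if $\psi=\delta$,
\item $1/2$ and $1/2$ otherwise.
\end{enumerate}
For $a(t)<0$ the two densities are interchanged.
\item If $F_t$ has CM, or admits the error term $(\log x)^{-\alpha}$ for some $\alpha>0$, the three sets are weakly regular.
\item If $F_t$, with or without CM, admits the error term $x^{-\alpha}$ for some $\alpha>0$, the three sets are regular.
\end{enumerate}
In (c) and (d) the constant of each set is its natural density.
\end{thm}

\subsection{The prime case: proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Dividing $f$ by $a(t)$, we may assume $a(t)=1$. Fix $\epsilon\in\{\pm1\}$ and let $S:=\{p:\epsilon\,a(tp^2)>0\}$. It suffices to treat $S$, because the assertions on $\PP_{=0}$ then follow by linearity. By~\eqref{eq:lift}, $a(tp^2)$ has the sign of $B(p)-\psi(p)/(2\sqrt p)$. So for $0<\eta\le1/2$ and $p>\eta^{-2}$,
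\begin{equation}\label{eq:sandwich}
\epsilon B(p)\ge\eta\quad\Longrightarrow\quad p\in S\quad\Longrightarrow\quad\epsilon B(p)\ge-\eta.
\end{equation}

\emph{Step 1: the main term.} Write $\one_S=v+w$, where
$$v:=\tfrac12\one_G+\one_{S\setminus G}\qquad\textnormal{and}\qquad w:=(\one_S-\tfrac12)\one_G.$$
In this step we disregard finitely many primes. Without CM we have $v=1/2$. With CM, $a(tp^2)$ has the sign $-\psi(p)$ at the inert primes, so
$$v=\frac{1+\delta}4+\frac{(1-\delta)(1-\epsilon\psi)}4=\frac12+\frac\epsilon4(\delta\psi-\psi).$$
By Theorem~\ref{thm:dirichlet}, $v$ is regular, and its constant and its mean both equal $1/2$ in the first case and $\frac12+\frac\epsilon4([\delta\psi]-[\psi])$ in the second. These are the densities claimed in (a) and~(b). It remains to show that $w$ has mean~$0$, and that it is weakly regular in~(c) and regular in~(d), with constant~$0$.

\emph{Step 2: counting.} By~\eqref{eq:sandwich}, apart from at most $\eta^{-2}$ primes, $S\cap G$ lies between the two subsets of $G$ defined by $\epsilon B(p)\in[\eta,1]$ and by $\epsilon B(p)\in[-\eta,1]$. The measure $\rho$ is symmetric and has bounded density on $[-1/2,1/2]$, so both intervals have measure $\frac12\rho([-1,1])+O(\eta)$. The set $G$ itself corresponds to the interval $[-1,1]$. Hence $\sum_{p\le x}w(p)\ll\Delta(x)+\eta\pi(x)+\eta^{-2}$. For $x\ge16$ we take $\eta=x^{-1/4}$ and obtain
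\begin{equation}\label{eq:count}
\sum_{p\le x}w(p)\ll\Delta(x)+x^{3/4}.
\end{equation}
By~\eqref{eq:Delta}, $w$ has mean~$0$. This proves (a) and~(b).

If $F_t$ admits the error term $E(x)$, then $\Delta(x)\ll E(x)\pi(x)+1$. This is clear without CM. With CM, Remark~\ref{rem:nonzero} shows that $G=\{p:B(p)\ne0\}$ up to finitely many primes, and $\rho(I)=\mu(I\setminus\{0\})$. So when $0\in I$ we subtract the estimate for $[0,0]$ from that for~$I$. We may assume $\alpha\le1/4$. Then \eqref{eq:count} and Lemma~\ref{lem:criteria}~(a),~(b) prove (c) without CM, and all of~(d).

\emph{Step 3: part (c) with CM.} Fix a smooth function $\Phi:\RR\to[0,1]$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
$$\phi_1(y):=\Phi(\epsilon y/\eta-1)\qquad\textnormal{and}\qquad\phi_2(y):=\Phi(\epsilon y/\eta+2).$$
For $|y|\ge2\eta$ both functions agree with the indicator function of $\{\epsilon y>0\}$, so $\langle\phi_j\rangle=1/2+O(\eta)$. Their derivatives up to order $7$ are $O(\eta^{-7})$. For $z\in\Omega_T$, Proposition~\ref{prop:smooth} therefore gives
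\begin{equation}\label{eq:Qphi}
Q_{\phi_j\circ B}(z)=\tfrac12Q_1(z)+O\Big(\frac\eta{\sigma-1}+\eta^{-7}\Big)\qquad(j=1,2).
\end{equation}
We have $\phi_1\le\phi_2$, and \eqref{eq:sandwich} gives $\phi_1(B(p))\le\one_S(p)\le\phi_2(B(p))$ for $p>\eta^{-2}$. Each of the remaining primes has $p^{-\sigma}\log p\le1$. Thus
$$\big|Q_{\one_S}(z)-Q_{\phi_1\circ B}(z)\big|\le Q_{\phi_2\circ B}(\sigma)-Q_{\phi_1\circ B}(\sigma)+\eta^{-2}.$$
Applying~\eqref{eq:Qphi} at $z$ and at $\sigma$, we find
$$-P_w'(z)=Q_{\one_S}(z)-\tfrac12Q_1(z)\ll\frac\eta{\sigma-1}+\eta^{-7}.$$
The implied constant does not depend on~$\eta$. The choice $\eta=\frac12(\sigma-1)^{1/8}$ gives $P_w'(z)\ll(\sigma-1)^{-7/8}$, and Lemma~\ref{lem:criteria}~(c) completes the proof.
\end{proof}

\subsection{The general case}

Let $\nu:\NN\to\{0,1\}$ be multiplicative with $\nu(p)=1$ for every prime~$p$, and put $\NN_\nu:=\{n:\nu(n)=1\}$. Examples are $\NN$ itself and the set of squarefree numbers.

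\begin{cor}\label{cor:integers}
Under the hypothesis of Theorem~\ref{thm:prime}~(c), the set $\{n\in\NN_\nu: a(tn^2)\ne0\}$ has a natural density $d>0$, and each of
$$\{n\in\NN_\nu: a(tn^2)>0\}\quad\textnormal{and}\quad\{n\in\NN_\nu: a(tn^2)<0\}$$
has natural density $d/2$.
\end{cor}

\begin{proof}
By~\eqref{eq:mult}, $g(n):=\nu(n)\sgn(a(tn^2)/a(t))$ is multiplicative. By Theorem~\ref{thm:prime}~(a) and~(b), its mean on the primes is $0$ or $\pm1/2$. By part~(c), $\sum_{g(p)=0}p^{-\sigma}$ stays bounded as $\sigma\to1^+$, so $\sum_{g(p)=0}1/p<\infty$. Now apply Proposition~\ref{prop:integers}.
\end{proof}

A set with a natural density has the same Dedekind-Dirichlet density, and the hypothesis of~(d) implies that of~(c). So Corollary~\ref{cor:integers} contains both Corollaries 4.3.1 and~4.3.2 of~\cite{AIW}.

\begin{rem}
Using the automorphy of symmetric powers due to Newton and Thorne, Thorner (\cite{Thorner}, Theorem~1.1) showed that a non-CM newform on $\Gamma_0(N)$ admits the error term $\log\log x/\sqrt{\log x}$ for large~$x$. The hypothesis of Theorem~\ref{thm:prime}~(c) is therefore always satisfied, although we have not used this. For $k\ge2$ and $\NN_\nu=\NN$, the unconditional form of Corollary~\ref{cor:integers} was first obtained in~\cite{IW2}.
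\end{rem}

\end{document}
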